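\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\Tth}{\mathscr{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Cat}[1]{#1\text{-}\mathsf{Cat}}
\newcommand{\CatSep}[1]{#1\text{-}\mathsf{Cat}_{\mathrm{sep}}}
\newcommand{\Inj}{\Tth\text{-}\mathsf{Inj}_{\mathrm{sep}}}
\newcommand{\Coc}{\Tth\text{-}\mathsf{Cocont}_{\mathrm{sep}}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\fra}{\mathfrak{a}}
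\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frW}{\mathfrak{W}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Sup}{Sup}
\DeclareMathOperator{\Free}{D}

\begin{document}

\title{Injective Spaces without Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18C15, 18D20, 18G05, 18F60, 54A20}
\keywords{Quantale, monad, lax extension, topological theory, injective object, Kan extension}

\begin{abstract}
Hofmann showed that, for a strict topological theory, the injective spaces are the cocomplete ones, and that the separated ones among them are monadic over $\SET$. Monadicity was later extended to associative lax extensions. We prove that it needs no hypothesis: for every monad on $\SET$, every quantale $\V$ and every lax extension, the separated injective spaces and left adjoint maps form a monadic category over sets, over $\V$-categories and over all spaces. They are characterised by the existence of colimits which are least fixed points. Ordinary cocompleteness is in general stronger than injectivity, even if only one equation of a strict theory is weakened to an inequality. We show that the two properties still agree for two classes of lax extensions which need not be associative, one of which contains all lax extensions of the ultrafilter monad.
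\end{abstract}

\maketitle

\section*{Introduction}

Our title alludes to D.~Hofmann's \emph{Injective spaces via adjunction} \cite{Hof11}, where spaces are treated as categories and injectivity is analysed through the Yoneda embedding into a space of presheaves. The purpose of this paper is to find out how much of that theory survives when there is no such space.

Recall the classical situation. The injective T$_0$-spaces are the continuous lattices \cite{Sco72}, and they are the algebras for a filter monad, both on sets \cite{Day75} and on T$_0$-spaces \cite{Esc97}. A topology is a reflexive and transitive convergence relation between ultrafilters and points. Replacing ultrafilters by a monad $\mathbb{T}$, and truth values by a quantale $\V$, one arrives at $(\mathbb{T},\V)$-categories \cite{CT03,HST14}. All that their definition requires is a lax extension of $\mathbb{T}$ to $\V$-relations. It is therefore natural to ask whether the theorems above hold in this generality.

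Hofmann \cite{Hof11} considers the extensions which come from a strict topological theory whose functor and multiplication satisfy the Beck--Chevalley condition. He proves that injective means cocomplete, and that the separated injective objects, with left adjoint morphisms, are monadic over sets, over separated $\V$-categories and over separated $(\mathbb{T},\V)$-categories. Clementino and Hofmann \cite{CH08} obtain a version relative to a class of modules, in the same setting. The widest setting known to us is that of \emph{associative} lax extensions. There $(\mathbb{T},\V)$-categories are the Kleisli monoids of the discrete presheaf monad \cite[Chapter~IV]{HST14}, \cite{HS15}, and Seal's theorem \cite{Sea10} identifies the algebras of this monad with the separated injective objects. All these arguments embed each object into an injective one, which is impossible for general lax extensions (Subsection~\ref{sec:few}). Nor is there an abstract reason for monadicity, since Kan injectivity with respect to a proper class of morphisms need not define a monadic category \cite{ASV15}.

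Our main result is that monadicity nevertheless holds \emph{for every lax extension of every monad, over every quantale}. In place of the presheaf $TS\to\V$ induced by a point $z$ on a set $S$ of points, we use the map $T(S+1)\to\V$ which also records the convergence to $z$ of expressions containing $z$ itself. Colimits with such weights are least fixed points, and we call them recursive. We prove that injectivity is the same as recursive cocompleteness (Theorem~\ref{thm:char}). Since there is only a set of weights on $S$, free injective objects exist, and they define a monad of Kock--Z\"oberlein type (Theorem~\ref{thm:free}). We conclude that the separated injective objects are monadic over sets, over $\V$-categories and over $(\mathbb{T},\V)$-categories, and that the same is true of the separated cocomplete objects (Theorem~\ref{thm:monadic}).

We then turn to the other half of Hofmann's theorem. Cocomplete objects are always injective, but the converse is false. Our counterexample (Subsection~\ref{sec:counter}) satisfies all hypotheses of \cite{Hof11}, except that $\xi\cdot T\xi=\xi\cdot m$ holds only as an inequality. Among the four equations which define strictness this is the only one that is needed: the equivalence survives when the other three are weakened. It also holds for every topological theory on the word monad, and for every lax extension of the ultrafilter monad (Theorem~\ref{thm:agree} and Corollary~\ref{cor:agree}). We do not treat the relative injectivity of \cite{CH08}.

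\section{The Setting}

The notions of this section are taken from \cite{HST14,Hof11}. We include the short proofs, to make plain that associativity is never used.

\subsection{Lax extensions}
Let $\V=(\V,\otimes,k)$ be a unital quantale, not necessarily commutative. A \emph{$\V$-relation} $r:X\relto Y$ is a map $X\times Y\to\V$, and
$(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$.
A map $f$ is identified with its graph, which has values $k$ and $\bot$, and $f^\circ$ is its transpose. Thus $(g^\circ\cdot r\cdot f)(x,y)=r(fx,gy)$. We write $1=\{*\}$ and identify maps $X\to\V$ with $\V$-relations $X\relto 1$.

Let $\mathbb{T}=(T,e,m)$ be a monad on $\SET$. Its functor preserves injections, and we regard $TX'$ as a subset of $TX$ when $X'\subseteq X$. A \emph{lax extension} assigns to each $r:X\relto Y$ a $\V$-relation $\hT r:TX\relto TY$, monotonely in $r$, so that
\begin{itemize}
\item[(L1)] $\hT s\cdot\hT r\le\hT(s\cdot r)$;
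\item[(L2)] $Tf\le\hT f$ and $(Tf)^\circ\le\hT(f^\circ)$ for each map $f$;
\item[(L3)] $r(x,y)\le\hT r(ex,ey)$;
\item[(L4)] $\hT\hT r(\frX,\frY)\le\hT r(m\frX,m\frY)$, that is, $\hT\hT r\cdot m^\circ\le m^\circ\cdot\hT r$.
\end{itemize}
It is \emph{associative} if $\hT s\cdot\hT r=\hT(s\cdot r)$ and $\hT\hT r\cdot m^\circ=m^\circ\cdot\hT r$ always hold. \emph{Unless stated otherwise, $\Tth=(\mathbb{T},\V,\hT)$ is an arbitrary lax extension.} We make constant use of the identity
\begin{equation}\label{eq:whisk}
\hT(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hT r\cdot Tf.
\end{equation}
Here $\ge$ follows from (L1) and (L2), and $\le$ from
$Tg\cdot\hT(g^\circ\cdot r\cdot f)\cdot(Tf)^\circ\le\hT(g\cdot g^\circ\cdot r\cdot f\cdot f^\circ)\le\hT r$.
In particular, $\hT$ commutes with restriction to subsets, and $\hT r(\frx,ey)$ depends only on $\frx$ and $r(-,y)$.

\subsection{Topological theories}
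Let $\V$ be commutative. A \emph{topological theory} \cite{Hof07} is given by a map $\xi:T\V\to\V$ with
\begin{equation}\label{eq:theory}
1_\V\le\xi\cdot e,\qquad \xi\cdot T\xi\le\xi\cdot m,\qquad k\le\xi\cdot Tk,\qquad
(\xi\cdot T\pi_1)\otimes(\xi\cdot T\pi_2)\le\xi\cdot T(\otimes),
\end{equation}
such that the maps $\V^X\to\V^{TX}$, $\varphi\mapsto\xi\cdot T\varphi$, are monotone and natural. Naturality means that $\xi\cdot T(f_!\varphi)=(Tf)_!(\xi\cdot T\varphi)$, where $f_!\varphi(y)=\bigvee_{fx=y}\varphi(x)$. The theory is \emph{strict} if all four inequalities \eqref{eq:theory} are equalities.

The functor $T$ satisfies (BC) if it takes pullbacks to weak pullbacks, and $m$ satisfies (BC) if its naturality squares are weak pullbacks. By \cite{Hof07}, if $T$ satisfies (BC), then each topological theory defines a lax extension
\[
T_\xi r(\frx,\fry)=\bigvee\{\xi\cdot Tr(\frw)\mid \frw\in T(X\times Y),\ T\pi_1(\frw)=\frx,\ T\pi_2(\frw)=\fry\}.
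\]
The setting of \cite{Hof11} is that of a strict theory where both $T$ and $m$ satisfy (BC).

\subsection{$\Tth$-categories}
The \emph{Kleisli convolution} of $\varphi:TX\relto Y$ and $\psi:TY\relto Z$ is $\psi\circ\varphi=\psi\cdot\hT\varphi\cdot m^\circ$. A \emph{$\Tth$-category} $(X,a)$ is a set with a $\V$-relation $a:TX\relto X$ such that $e^\circ\le a$ and $a\circ a\le a$. In elements,
\[
k\le a(ex,x)\qquad\text{and}\qquad \hT a(\frX,\frx)\otimes a(\frx,x)\le a(m\frX,x).
\]
A \emph{$\Tth$-functor} $f:(X,a)\to(Y,b)$ is a map with $a(\frx,x)\le b(Tf(\frx),fx)$, and it is \emph{fully faithful} if equality always holds. This defines the category $\Cat{\Tth}$; the identity monad with its identity extension gives $\Cat{\V}$. By \eqref{eq:whisk}, a family of maps $f_n:X\to(Y_n,b_n)$ induces the \emph{initial structure} $\bigwedge_n b_n(Tf_n(\frx),f_nx)$ on $X$. Products and subsets always carry this structure.

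We put $a_0(x,y)=a(ex,y)$, and write $x\le y$ if $k\le a_0(x,y)$. Maps into $X$ are compared pointwise, and $\cong$ stands for $\le$ and $\ge$.

\begin{lemma}\label{lem:mono}
Let $(X,a)$ be a $\Tth$-category.
\begin{enumerate}
\item $a(\frx,x)\otimes a_0(x,y)\le a(\frx,y)$ and $\hT a_0(\frx',\frx)\otimes a(\frx,x)\le a(\frx',x)$. In particular, $(X,a_0)$ is a $\V$-category.
\item If $f,g:S\to X$ are maps with $f\le g$, and $x\le y$, then $a(Tg(\frs),x)\le a(Tf(\frs),y)$ for all $\frs\in TS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from transitivity, since $a(\frx,x)\le\hT a(e\frx,ex)$ and $\hT a_0(\frx',\frx)=\hT a(Te(\frx'),\frx)$. For (2), note that $1_S\le g^\circ\cdot a_0\cdot f$ gives $k\le\hT a_0(Tf(\frs),Tg(\frs))$, and apply (1).
\end{proof}

A $\Tth$-category is \emph{separated} if $\le$ is antisymmetric, and the subscript ``sep'' indicates the full subcategory of separated objects. Choosing one point in each $\cong$-class of $X$ gives a separated \emph{skeleton} $X'\subseteq X$; by Lemma~\ref{lem:mono}, the retraction $X\to X'$ is a fully faithful $\Tth$-functor. A $\Tth$-functor $l$ is \emph{left adjoint} to a $\Tth$-functor $r$, written $l\dashv r$, if $1\le rl$ and $lr\le 1$. Between separated $\Tth$-categories this implies $lrl=l$. Finally, $Y$ is \emph{injective} if for each fully faithful $i:A\to B$ and each $\Tth$-functor $f:A\to Y$ there is a $\Tth$-functor $g:B\to Y$ with $gi\cong f$.

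\begin{lemma}\label{lem:free}
For a $\V$-category $(X,r)$, both $(TX,\hT r\cdot m)$ and $\Free(X,r)=(X,e^\circ\cdot\hT r)$ are $\Tth$-categories, and $e:\Free(X,r)\to(TX,\hT r\cdot m)$ is fully faithful. The functor $\Free$ is left adjoint to $(Y,b)\mapsto(Y,b_0)$ and preserves fully faithful morphisms.
\end{lemma}
\begin{proof}
The relation $\hT r\cdot m$ is reflexive by (L2). For $\Xi\in TTTX$ we have
\begin{equation}\label{eq:TX}
\hT(\hT r\cdot m)(\Xi,\frX)=\hT\hT r(Tm(\Xi),\frX)\le\hT r(mm\Xi,m\frX),
\end{equation}
so it is transitive by (L1). The initial structure along $e$ is $e^\circ\cdot\hT r$. The identity maps serve as unit and counit, by (L3) and Lemma~\ref{lem:mono}(1). The last claim is \eqref{eq:whisk}.
\end{proof}

In particular, each set has a \emph{discrete} structure $d=e^\circ\cdot\hT 1$, and every map from a discrete $\Tth$-category to a $\Tth$-category is a $\Tth$-functor. One can also make just some of the points discrete.

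\begin{lemma}\label{lem:discr}
Let $(X,a)$ be a $\Tth$-category and $E\subseteq X$. Put $a'(-,x)=d(-,x)$ for $x\in E$, and $a'(-,x)=a(-,x)$ otherwise. Then $(X,a')$ is a $\Tth$-category.
\end{lemma}
\begin{proof}
Since $d\le a'\le a$, only transitivity at $x\in E$ needs an argument. There we have
\[
\hT a'(\frX,\frx)\otimes\hT 1(\frx,ex)\le\hT a'(\frX,ex)=\hT d(\frX,ex)\le d(m\frX,x).\qedhere
\]
\end{proof}

\subsection{$\Tth$-modules and colimits}
A \emph{$\Tth$-module} from $(A,a)$ to $(Z,c)$ is a $\V$-relation $\psi:TA\relto Z$ with $\psi\circ a\le\psi$ and $c\circ\psi\le\psi$. Since $e^\circ\le c$ and $\hT 1\le\hT a\cdot Te\le\hT a\cdot m^\circ$, it satisfies
\begin{equation}\label{eq:unitary}
e^\circ\circ\psi\le\psi\qquad\text{and}\qquad\psi\cdot\hT 1\le\psi.
\end{equation}
A \emph{presheaf} on $(A,a)$ is a $\V$-relation $\chi:TA\relto 1$ with $\chi\circ a\le\chi$ and $e^\circ\circ\chi\le\chi$.

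For a map $h:A\to(Y,b)$ put $h_*=b\cdot Th$. If $h$ is a $\Tth$-functor, then $h_*$ is a $\Tth$-module and each $h_*(-,y)$ is a presheaf. This follows from transitivity of $b$, because $\hT a(\frA,\fra)\le\hT b(TTh(\frA),Th(\fra))$ and $\hT(h_*)=\hT b\cdot TTh$.

The map $-\circ\psi$ preserves suprema, so for each $\varphi:TA\relto Y$ there is a largest $\gamma:TZ\relto Y$ with $\gamma\circ\psi\le\varphi$. We denote it by $\varphi\swarrow\psi$. As in \cite{Hof11}, a \emph{colimit} $\colim(\psi,h)$ of a $\Tth$-functor $h:A\to Y$, weighted by a $\Tth$-module $\psi$ from $A$ to $Z$, is a $\Tth$-functor $g:Z\to Y$ with $g_*=h_*\swarrow\psi$. We call $Y$ \emph{cocomplete} if all these colimits exist.

\begin{lemma}\label{lem:colim}
A map $g:Z\to Y$ is a colimit of $h$ weighted by $\psi$ if and only if
\begin{itemize}
\item[(C1)] $\psi(-,z)\le h_*(-,gz)$ for all $z\in Z$, and
\item[(C2)] $\chi\circ\psi\le h_*(-,y)$ implies $\chi\le g_*(-,y)$, for all $\chi:TZ\relto 1$ and $y\in Y$.
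\end{itemize}
\end{lemma}
\begin{proof}
(C2) says that $h_*\swarrow\psi\le g_*$. (C1) gives $\hT\psi(\frA,\frz)\le\hT b(TTh(\frA),Tg(\frz))$, hence $g_*\circ\psi\le h_*$; conversely, this inequality gives (C1) by (L3). Finally, (C1) allows us to apply (C2) to $\chi=c(-,z)$ and $y=gz$, which shows that $g$ is a $\Tth$-functor.
\end{proof}

\begin{proposition}\label{prop:easy}
Every cocomplete $\Tth$-category is injective. Both properties are stable under products, and pass from $Y$ to $Y'$ whenever there are $\Tth$-functors $s:Y'\to Y$ and $p:Y\to Y'$ with $ps\cong 1$.
\end{proposition}
\begin{proof}
Let $i:(A,a)\to B$ be fully faithful, $f:A\to Y$ a $\Tth$-functor and $g=\colim(i_*,f)$. Evaluating (C1) at $ex$ gives $fx\le gix$. Let $\chi$ have value $k$ at $e(ix)$ and $\bot$ elsewhere. Then $\chi\circ i_*\le i_*(-,ix)=a(-,x)\le f_*(-,fx)$, so $gix\le fx$ by (C2).

The stability claims are immediate for injectivity. By Lemma~\ref{lem:colim}, colimits in a product can be formed componentwise, and $p\cdot\colim(\psi,sh)$ is a $\psi$-weighted colimit of $h:A\to Y'$.
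\end{proof}

\section{Injective $\Tth$-categories}

\subsection{Infima}
With no presheaf space at hand, the order structure of an injective $\Tth$-category has to be extracted from small extension problems.

\begin{proposition}\label{prop:inf}
Let $(Y,b)$ be separated and injective.
\begin{enumerate}
\item $Y$ has a largest element $t$, and $b(\fry,t)=\top$ for all $\fry\in TY$.
\item $Y$ is a complete lattice, and $\bigwedge:Y^I\to Y$ is a $\Tth$-functor for each set $I$. Hence pointwise infima of $\Tth$-functors into $Y$ are $\Tth$-functors.
\item Each map $b(\fry,-):Y\to\V$ preserves infima.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Give $Y+1$ the structure with constant value $\top$, and make the points of $Y$ discrete (Lemma~\ref{lem:discr}). The subset $Y$ then carries the discrete structure $d$. Extend the identity map $(Y,d)\to(Y,b)$ to $Y+1$, and let $t$ be the image of $*$.

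(2) The case $I=\varnothing$ is (1). Otherwise let $A\subseteq Y^I$ consist of the families which have a least member. We claim that $\min:A\to Y$ is a $\Tth$-functor. Let $w\in A$, say $\min w=w_n$. Since $\min\le\pi_n$ on all of $A$, Lemma~\ref{lem:mono} shows that the structure $a$ of $A$ satisfies
\[
a(\fra,w)\le b(T\pi_n(\fra),w_n)\le b(T\!\min(\fra),\min w).
\]
Extend $\min$ to a $\Tth$-functor $\mu:Y^I\to Y$, and let $w\in Y^I$. Replacing all members of $w$ except $w_n$ by $t$ gives an element of $A$ above $w$, hence $\mu w\le w_n$. If $y$ is a lower bound of $w$, then the constant family $\Delta y$ lies in $A$ and below $w$, hence $y\le\mu w$. Thus $\mu w=\bigwedge w$.

(3) As $\mu$ is a $\Tth$-functor with $\mu\Delta=1$, we get $\bigwedge_n b(\fry,w_n)\le b(\fry,\mu w)$. The other inequality is Lemma~\ref{lem:mono}.
\end{proof}

\subsection{Recursive colimits and Kan extension}
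Let $S$ be a set, $f:S\to(Y,b)$ a map and $y\in Y$. Write $[f,y]:S+1\to Y$ for the extension of $f$ by $*\mapsto y$. The \emph{type of $y$ over $f$} is
\[
f_\sharp(y):T(S+1)\to\V,\qquad\frw\mapsto b(T[f,y](\frw),y).
\]
Its restriction to $TS$ is $f_*(-,y)$. The name comes from model theory, and describing points through one-point extensions is also familiar from injective metric spaces \cite{Isb64}. For a $\Tth$-functor $h:Y\to Y'$ and a map $f'\ge f$ we have
\begin{equation}\label{eq:types}
f_\sharp(y)\le(hf)_\sharp(hy)\qquad\text{and}\qquad f'_\sharp(y)\le f_\sharp(y).
\end{equation}
The first inequality is an equality if $h$ is fully faithful, and the second one is Lemma~\ref{lem:mono}.

\begin{definition}
Let $\omega:T(S+1)\to\V$ and $f:S\to Y$ be maps. The \emph{recursive colimit} $\omega\star f$ is a least $y\in Y$ with $\omega\le f_\sharp(y)$. We call $Y$ \emph{recursively cocomplete} if, for each $\Tth$-category $B$ and all maps $i:S\to B$ and $f:S\to Y$, the formula
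\begin{equation}\label{eq:lan}
\Lan_if(z)=i_\sharp(z)\star f
\end{equation}
defines a $\Tth$-functor $\Lan_if:B\to Y$.
\end{definition}

Note that the unknown $y$ occurs in both arguments of $b$. The next lemma is the heart of the paper. It says that, for an injective codomain, the type is the only obstruction to bounding the value of an extension at one point.

\begin{lemma}\label{lem:key}
Let $(Y,b)$ be separated and injective, let $B$ be a $\Tth$-category, and let $i:S\to B$ and $f:S\to Y$ be maps. If $z\in B$ and $y\in Y$ satisfy $i_\sharp(z)\le f_\sharp(y)$, then there is a $\Tth$-functor $H:B\to Y$ with $f\le Hi$ and $Hz=y$.
\end{lemma}
\begin{proof}
Let $t$ be the largest element of $Y$. Consider
\[
j:S+1\to B\times Y,\qquad j(s)=(is,fs),\quad j(*)=(z,t),
\]
and give $S+1$ the initial structure $a$, so that $j$ is fully faithful. Then $[f,y]:(S+1,a)\to Y$ is a $\Tth$-functor. Indeed, the first projection gives
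\[
a(\frw,*)\le i_\sharp(z)(\frw)\le b(T[f,y](\frw),y),
\]
and for $s\in S$ the second projection and Lemma~\ref{lem:mono} give
\[
a(\frw,s)\le b(T[f,t](\frw),fs)\le b(T[f,y](\frw),fs).
\]
Hence there is a $\Tth$-functor $F:B\times Y\to Y$ with $Fj=[f,y]$. The constant map $t:B\to Y$ is a $\Tth$-functor by Proposition~\ref{prop:inf}(1), and therefore so is $H=F(-,t)$. We have $Hz=y$ and $fs=F(is,fs)\le F(is,t)=His$.
\end{proof}

\begin{theorem}\label{thm:char}
A $\Tth$-category $Y$ is injective if and only if it is recursively cocomplete. In that case $\Lan_if$ is a least $\Tth$-functor $g:B\to Y$ with $f\le gi$.
\end{theorem}
\begin{proof}
Let $Y$ be injective. The retraction onto a skeleton preserves types, so we may assume that $Y$ is separated. Let $g$ be the pointwise infimum of all $\Tth$-functors $H:B\to Y$ with $f\le Hi$. By Proposition~\ref{prop:inf}, $g$ is the least such $\Tth$-functor. By \eqref{eq:types},
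\[
i_\sharp(z)\le(gi)_\sharp(gz)\le f_\sharp(gz).
\]
If $i_\sharp(z)\le f_\sharp(y)$, then $gz\le y$ by Lemma~\ref{lem:key}. Thus $gz=i_\sharp(z)\star f$.

Conversely, let $Y$ be recursively cocomplete, $i:A\to B$ fully faithful, $f:A\to Y$ a $\Tth$-functor and $g=\Lan_if$. For $x\in A$ we have $i_\sharp(ix)=(1_A)_\sharp(x)\le f_\sharp(fx)$, so $gix\le fx$. Evaluating $i_\sharp(ix)\le f_\sharp(gix)$ at $ex$ gives $fx\le gix$.
\end{proof}

\subsection{Free injective $\Tth$-categories}
Let $\K$ be any class of separated injective $\Tth$-categories which is closed under products and retracts in $\Cat{\Tth}$. We regard $\K$ as a category whose morphisms are the left adjoint $\Tth$-functors. By Proposition~\ref{prop:easy}, two examples are
\[
\Inj\qquad\text{and}\qquad\Coc,
\]
formed by all separated injective and by all separated cocomplete $\Tth$-categories respectively. Formula \eqref{eq:lan} supplies a solution set, in the sense of Freyd's adjoint functor theorem.

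\begin{theorem}\label{thm:free}
For each $\Tth$-category $X$ there is a $\Tth$-functor $\yo_X:X\to PX$, with $PX$ in $\K$, such that every $\Tth$-functor $f:X\to Y$ with $Y$ in $\K$ factors as $f=f_L\cdot\yo_X$ for a unique left adjoint $f_L:PX\to Y$. The resulting monad on $\Cat{\Tth}$ is of Kock--Z\"oberlein type \cite{Koc95}: $P$ preserves the order of $\Tth$-functors, and $P\yo_X\le\yo_{PX}$.
\end{theorem}
\begin{proof}
Let $f:X\to Y$ be a $\Tth$-functor with $Y$ in $\K$, and put $\lambda=\Lan_ff:Y\to Y$. Minimality gives $\lambda\le1$, hence $\lambda f=f$. Then $\lambda\lambda f=f$, so that $\lambda\le\lambda\lambda\le\lambda$. The image $Y_f$ of $\lambda$ is therefore a retract of $Y$ and belongs to $\K$. It contains $f(X)$, and its inclusion into $Y$ is left adjoint to $\lambda:Y\to Y_f$. By \eqref{eq:lan}, each of its points has the form $\omega\star f$. Hence
\begin{equation}\label{eq:bound}
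|Y_f|\le|\V^{T(X+1)}|.
\end{equation}

Let $(f_n:X\to Y_n)_n$ be the family of all $\Tth$-functors into objects of $\K$ whose underlying set is a subset of $\V^{T(X+1)}$. Let $u:X\to W=\prod_nY_n$ be the induced $\Tth$-functor, put $PX=W_u$, and let $\yo=\yo_X$ be the corestriction of $u$. Each projection $W\to Y_n$ is left adjoint: its right adjoint fills the other coordinates with largest elements, and is a $\Tth$-functor by Proposition~\ref{prop:inf}(1). By \eqref{eq:bound}, any $f$ as above therefore factors as $\yo$ followed by a composite
\[
PX\hookrightarrow W\to Y_n\cong Y_f\hookrightarrow Y
\]
of left adjoints.

If $h:PX\to PX$ is a $\Tth$-functor with $\yo\le h\yo$, then $u\le h\lambda u$ for $\lambda=\Lan_uu$. Hence $\lambda\le h\lambda$, that is, $1\le h$. It follows that, for a left adjoint $l:PX\to Y$ and any $\Tth$-functor $h:PX\to Y$,
\begin{equation}\label{eq:dense}
l\yo\le h\yo\quad\text{implies}\quad l\le h.
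\end{equation}
Indeed, if $l\dashv r$, then $\yo\le rh\yo$, so $1\le rh$ and $l\le h$. This gives uniqueness of $f_L$. It also gives $Pf\le Pg$ for $f\le g$, and $P\yo_X\le\yo_{PX}$ since $P\yo_X\cdot\yo_X=\yo_{PX}\cdot\yo_X$.
\end{proof}

\begin{corollary}\label{cor:yoneda}
For a $\Tth$-category $X$, each of these conditions implies the other two.
\begin{itemize}
\item[(i)] A skeleton of $X$ belongs to $\K$.
\item[(ii)] There is a $\Tth$-functor $\Sup:PX\to X$ with $\Sup\cdot\yo_X\cong1$.
\item[(iii)] $\yo_X$ is fully faithful and has a left adjoint.
\end{itemize}
For $\K=\Inj$ condition \textup{(i)} says that $X$ is injective, and for $\K=\Coc$ that $X$ is cocomplete.
\end{corollary}
\begin{proof}
If (i) holds, apply Theorem~\ref{thm:free} to the retraction onto the skeleton to get (ii). If (ii) holds, then the skeleton is a retract of $PX$, which gives (i). Moreover, $\yo_X$ is then fully faithful by Lemma~\ref{lem:mono}, and $1\le\yo_X\cdot\Sup$ by \eqref{eq:dense}, which gives (iii). Finally, $\Sup\dashv\yo_X$ implies $\yo_X\cdot\Sup\cdot\yo_X\cong\yo_X$, so (iii) implies (ii).
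\end{proof}

\begin{remark}
The operations of the monad $P$ are exactly the recursive colimits. To see this, note first that $\omega\star f$ exists for all $\omega$ if $Y$ is in $\K$: the points $y$ with $\omega\le f_\sharp(y)$ are closed under infima, by Lemma~\ref{lem:mono} and Proposition~\ref{prop:inf}(3). Next, $l\dashv r$ implies $l(\omega\star f)=\omega\star lf$, because \eqref{eq:types} gives $f_\sharp(y)\le(lf)_\sharp(ly)$ and $(lf)_\sharp(y')\le f_\sharp(ry')$. Finally, $\Lan_{\yo}\yo=1$ by \eqref{eq:dense}. So $\omega\mapsto\omega\star\yo_X$ maps $\V^{T(X+1)}$ onto $PX$, and $f_L(\omega\star\yo_X)=\omega\star f$.
\end{remark}

\subsection{Injective $\Tth$-categories are algebras over $\SET$ and $\Cat{\V}$}
We can now prove the main theorem. As in \cite[Section~2.6]{Hof11}, quotients are controlled by the right adjoints of the maps to be coequalised. Here these adjoints produce the quotient directly, as a retract.

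\begin{theorem}\label{thm:monadic}
For every lax extension $\Tth$, the forgetful functors from $\K$ to
\[
\SET,\qquad\Cat{\V},\qquad\CatSep{\V},\qquad\Cat{\Tth},\qquad\CatSep{\Tth}
\]
are monadic. In particular this holds for $\Inj$ and for $\Coc$, and both categories are complete and cocomplete.
\end{theorem}
\begin{proof}
Let $G:\K\to\mathsf{X}$ be one of these functors. By Beck's theorem it suffices to show that $G$ has a left adjoint and reflects isomorphisms, and that $\K$ has and $G$ preserves coequalisers of $G$-split pairs. The left adjoint comes from Theorem~\ref{thm:free} and Lemma~\ref{lem:free}. If $l\dashv r$ and $l$ is bijective, then $lrl=l$ shows that $r$ is inverse to $l$. So $G$ reflects isomorphisms.

Let $l_1,l_2:R\to Y$ be in $\K$, with right adjoints $r_1,r_2$. Suppose that $q:GY\to Q$, $\sigma:Q\to GY$ and $\tau:GY\to GR$ satisfy
\[
ql_1=ql_2,\qquad q\sigma=1,\qquad l_1\tau=1,\qquad l_2\tau=\sigma q.
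\]
Consider the $\Tth$-functor
\[
j=l_1r_2l_2r_1:Y\to Y.
\]
Since $l_1$ is surjective, $l_1r_1=1$. Hence, for any map $h$ defined on $Y$,
\begin{equation}\label{eq:j}
hl_1=hl_2\quad\text{implies}\quad hj=hl_2r_2l_2r_1=hl_2r_1=hl_1r_1=h.
\end{equation}
In particular $qj=q$. Suppose that $qy'=qy$. From $l_1\tau y=y$ we get $\tau y\le r_1y$, so $l_2\tau y'=l_2\tau y\le l_2r_1y$. Therefore $\tau y'\le r_2l_2r_1y$, and $y'=l_1\tau y'\le jy$. Thus $jy$ is the largest point of the fibre of $q$ through $y$. It follows that $1\le j=jj$ and $jl_1=jl_2$.

Factor $j$ as $p:Y\to Y'$ followed by the inclusion $s$ of its image. Then $ps=1$ and $p\dashv s$, so $Y'$ and $p$ belong to $\K$, and $pl_1=pl_2$. By \eqref{eq:j}, each morphism $h$ of $\mathsf{X}$ with $hl_1=hl_2$ factors as $h=(hs)p$, and the factorisation is unique since $p$ is surjective. If $h$ is a morphism of $\K$, say $h\dashv h'$, then $hs\dashv ph'$, because $hsph'=hh'\le1$ and $ph'hs\ge ps=1$. So $p$ is a coequaliser both in $\K$ and in $\mathsf{X}$.
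\end{proof}

\subsection{When injective $\Tth$-categories are cocomplete}
It remains to compare $\Inj$ with its full subcategory $\Coc$. We give two sufficient conditions for equality. The first one weakens associativity. The second one keeps a new point apart from the old ones, so that the recursion in \eqref{eq:lan} becomes idle.

\begin{definition}
A lax extension is \emph{semi-associative} if
\begin{itemize}
\item[(S1)] $\hT\hT r\cdot m^\circ=m^\circ\cdot\hT r$ for all $r$, and
\item[(S2)] $\hT(s\cdot\hT(\iota^\circ))\le\hT(s\cdot\hT1_A)\cdot\hT\hT(\iota^\circ)$ for all $s:TA\relto Z$, where $\iota:A\to A+1$ is the inclusion.
\end{itemize}
It is \emph{unmixed} if there is an $o\in\V$ with $o\otimes\top\le o$ and $\top\otimes o\le o$ such that, for all $r:X\relto Y$ and $X'\subseteq X$,
\begin{itemize}
\item[(U0)] all values of $\hT r$ are $\ge o$;
\item[(U1)] if $r(x,y)\le o$ whenever $x\notin X'$, then $\hT r(\frx,\fry)\le o$ whenever $\frx\notin TX'$;
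\item[(U2)] $\hT r(\frx,ey)\le o$ whenever $\frx\notin TX'\cup T(X\setminus X')$.
\end{itemize}
\end{definition}

Associative extensions are semi-associative, since $s\le s\cdot\hT1$. In the second notion the typical case is $o=\bot$. For unmixed extensions, Lemma~\ref{lem:key} holds with presheaves in place of types.

\begin{lemma}\label{lem:unmixed}
Let $\Tth$ be unmixed, $(Y,b)$ separated and injective, and $\chi$ a presheaf on $(B,c)$. Let $i:S\to B$, $f:S\to Y$ and $y\in Y$ satisfy $\chi\cdot Ti\le f_*(-,y)$. Then there is a $\Tth$-functor $H:B\to Y$ with $f\le Hi$ and $\chi\le H_*(-,y)$.
\end{lemma}
\begin{proof}
If $k\le o$, then $o=\top$, all structures have constant value $\top$, and a constant $H$ will do. So assume $k\not\le o$. Put $B'=B+1$, with inclusion $\iota:B\to B'$ and discrete structure $d$. For $z\in B$ define
\[
c'(\frb,z)=\begin{cases}c(\frb,z)&\text{if }\frb\in TB,\\ o&\text{otherwise,}\end{cases}
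\qquad
c'(\frb,*)=\begin{cases}\chi(\frb)&\text{if }\frb\in TB,\\ d(\frb,*)&\text{otherwise.}\end{cases}
\]
For $\frb\in TB$, and with $\bot:B\relto1$ the least $\V$-relation, we have
\[
d(\frb,*)=\hT\bot(\frb,e{*})\le\hT(\chi\cdot e)(\frb,e{*})=\hT\chi(Te(\frb),e{*})\le\chi(\frb).
\]
So $d(-,*)\le c'(-,*)$. Hence $c'$ is reflexive, and by (U0) all its values are $\ge o$.

We check that $\hT c'(\frB,\frb)\otimes c'(\frb,z)\le c'(m\frB,z)$ for $z\in B'$, and may assume that neither factor is $\le o$. If $\frb\in TB$, then (U1), applied to $\iota^\circ\cdot c'$, gives $\frB\in TTB$. The inequality then follows from $c\circ c\le c$ or from $\chi\circ c\le\chi$. If $\frb\notin TB$, then $z=*$, and by (L1) the left hand side is at most $\hT c'(\frB,e{*})$. By (U2) only two cases remain:
\begin{align*}
&\frB\in TTB, &&\hT c'(\frB,e{*})=\hT\chi(\frB,e{*})\le\chi(m\frB)=c'(m\frB,*);\\
&\frB\in T(TB'\setminus TB), &&\hT c'(\frB,e{*})=\hT d(\frB,e{*})\le d(m\frB,*)\le c'(m\frB,*).
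\end{align*}
Thus $(B',c')$ is a $\Tth$-category.

Next we show that $(\iota i)_\sharp(*)\le f_\sharp(y)$. Let $j=i+1:S+1\to B'$ and $\frw\in T(S+1)$. If $Tj(\frw)=\frb\in TB$, then $k\le\hT(\iota^\circ\cdot j)(\frw,\frb)$, so $\frw\in TS$ by (U1). In this case $c'(Tj(\frw),*)=\chi(Ti(\frw))\le f_\sharp(y)(\frw)$ by hypothesis. Otherwise, since $j^{-1}(*)=\{*\}$,
\[
c'(Tj(\frw),*)=d(Tj(\frw),*)=d_{S+1}(\frw,*)\le f_\sharp(y)(\frw).
\]
Lemma~\ref{lem:key} now gives a $\Tth$-functor $B'\to Y$ with $*\mapsto y$, whose restriction to $B$ is the required $H$.
\end{proof}

\begin{theorem}\label{thm:agree}
If $\Tth$ is semi-associative or unmixed, then a $\Tth$-category is injective if and only if it is cocomplete.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:easy} it is enough to show that a separated injective $(Y,b)$ is cocomplete. Let $h:A\to Y$ be a $\Tth$-functor and $\psi$ a $\Tth$-module from $A$ to $Z$. By Proposition~\ref{prop:inf}(3) there is a least map $g:Z\to Y$ satisfying (C1). To verify (C2), fix $\chi$ and $y$ with
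\begin{equation}\label{eq:hyp}
\chi\circ\psi\le h_*(-,y).
\end{equation}
We must show that $\chi\le g_*(-,y)$.

\smallskip
\emph{The semi-associative case.}
Give $C=A+1$ the initial structure along $[h,y]$, and then make the points of $A$ discrete. Call the result $a'$. Let $\iota:A\to C$ be the inclusion, put $B=A+1+Z$, and define $\varphi:TC\relto B$ by its three parts
\[
\varphi_A=e^\circ\cdot\hT(\iota^\circ),\qquad\varphi_1=h_\sharp(y),\qquad\varphi_Z=\psi\cdot\hT(\iota^\circ).
\]
The first two parts together are $a'$. By (S2), \eqref{eq:unitary} and (L4), every $\gamma$ with domain $TZ$ satisfies
\[
\gamma\circ\varphi_Z\le\gamma\cdot\hT\psi\cdot\hT\hT(\iota^\circ)\cdot m^\circ\le(\gamma\circ\psi)\cdot\hT(\iota^\circ).
\]
Taking $\gamma=e^\circ$ gives $e^\circ\circ\varphi_Z\le\varphi_Z$, hence $e^\circ\circ\varphi\le\varphi$. Taking $\gamma=\chi$, and using \eqref{eq:hyp} and Lemma~\ref{lem:mono}(1), gives
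\begin{equation}\label{eq:s1}
\chi\circ\varphi_Z\le\varphi_1\cdot T\iota\cdot\hT(\iota^\circ)\le\varphi_1\cdot\hT1\le\varphi_1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:s2}
\psi\circ\varphi_A=\psi\cdot(Te)^\circ\cdot\hT\hT(\iota^\circ)\cdot m^\circ\le\psi\cdot(Te)^\circ\cdot m^\circ\cdot\hT(\iota^\circ)=\varphi_Z.
\end{equation}

Following the description of presheaf spaces in the Yoneda theorem of \cite{Hof11}, put $c=\varphi\swarrow\varphi:TB\relto B$. We have seen that $e^\circ\le c$. By (S1), the monad laws, (L1) and (L2),
\[
(c\circ c)\circ\varphi=c\cdot\hT c\cdot\hT\hT\varphi\cdot(Tm)^\circ\cdot m^\circ\le c\circ(c\circ\varphi)\le\varphi.
\]
So $(B,c)$ is a $\Tth$-category. By \eqref{eq:whisk}, the inequalities \eqref{eq:s1} and \eqref{eq:s2} say that
\[
\chi(\frz)\le c(\frz,*)\quad\text{and}\quad\psi(\fra,z)\le c(\fra,z)\qquad(\frz\in TZ,\ \fra\in TA,\ z\in Z).
\]
For $\frw\in TC$ we have $k\le\hT a'(Te(\frw),\frw)=\hT\varphi(Te(\frw),\frw)$, and therefore $c(\frw,*)\le\varphi_1(\frw)=h_\sharp(y)(\frw)$. By Lemma~\ref{lem:key} there is a $\Tth$-functor $H:B\to Y$ with $h\le H|_A$ and $H(*)=y$. Now $\psi(\fra,z)\le b(TH(\fra),Hz)\le b(Th(\fra),Hz)$, so $g\le H|_Z$ by minimality. Consequently $\chi(\frz)\le b(TH(\frz),y)\le b(Tg(\frz),y)$.

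\smallskip
\emph{The unmixed case.} We proceed in three steps.

\emph{Step 1.} For $\fry\in TY$ let $\alpha(\fry)$ be the least $x$ with $k\le b(\fry,x)$. We claim that, for all $\frY\in TTY$, $\fry\in TY$ and $x\in Y$,
\begin{equation}\label{eq:alpha}
b(m\frY,x)\le b(T\alpha(\frY),x)\qquad\text{and}\qquad b(\fry,x)=b_0(\alpha(\fry),x).
\end{equation}
The map $\chi'=b(m(-),x)$ is a presheaf on $(TY,\hT1\cdot m)$. Indeed, the first presheaf condition follows from \eqref{eq:TX} and Lemma~\ref{lem:mono}(1), and the second one from
$\hT\chi'(\Xi,e{*})=\hT b(Tm(\Xi),ex)\le b(mm\Xi,x)$.
Lemma~\ref{lem:unmixed}, with $i=e_Y$ and $f=1_Y$, gives a $\Tth$-functor $H:TY\to Y$ with $1\le He$ and $b(m\frY,x)\le b(TH(\frY),x)$. From $k\le(\hT1\cdot m)(Te(\fry),\fry)$ we get
\[
k\le b(T(He)(\fry),H\fry)\le b(\fry,H\fry).
\]
So $\alpha\le H$, and the first claim follows. In the second one, $\le$ is the case $\frY=e\fry$, and $\ge$ is Lemma~\ref{lem:mono}(1).

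\emph{Step 2.} Fix $\frz\in TZ$ and put $v=\chi(\frz)$. We find a point $y'$ with
\begin{equation}\label{eq:cotensor}
v\le b_0(y',y),\qquad\text{and}\qquad u\otimes v\le b(\fry,y)\ \Longrightarrow\ u\le b(\fry,y').
\end{equation}
As in \cite{Hof11}, Lemma~\ref{lem:free} implies that the $\V$-category $(Y,b_0)$ is injective. Make $\V^Y$ a $\V$-category by letting $[\rho,\rho']$ be the largest $w$ with $\rho(x)\otimes w\le\rho'(x)$ for all $x$. The map $x\mapsto b_0(-,x)$ is fully faithful, so it has a left inverse $\V$-functor $s:\V^Y\to Y$. Let $\rho(x)$ be the largest $u$ with $u\otimes v\le b_0(x,y)$, and put $y'=s(\rho)$. Then
\[
v\le[\rho,b_0(-,y)]\le b_0(y',y)\qquad\text{and}\qquad\rho(x)\le[b_0(-,x),\rho]\le b_0(x,y').
\]
Taking $x=\alpha(\fry)$ and using \eqref{eq:alpha}, we obtain \eqref{eq:cotensor}.

\emph{Step 3.} Put $S=TA$ and $f=\alpha\cdot Th:S\to Y$. By \eqref{eq:hyp} and \eqref{eq:alpha}, each $\frA\in TS$ satisfies
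$\hT\psi(\frA,\frz)\otimes v\le b(m(TTh(\frA)),y)\le b(Tf(\frA),y)$. Hence, by \eqref{eq:cotensor},
\[
\hT\psi(\frA,\frz)\le b(Tf(\frA),y').
\]
Let $r$ be the $\V$-category structure on $B=S+Z$ which is the identity relation on $S$ and on $Z$, is $\psi$ from $S$ to $Z$, and is $\bot$ from $Z$ to $S$. By Lemma~\ref{lem:free}, $\hT r(-,\frz)=e_*(-,\frz)$ is a presheaf on $\Free(B,r)$. Its restriction to $TS$ is $\hT\psi(-,\frz)$. So Lemma~\ref{lem:unmixed} gives a $\Tth$-functor $H:\Free(B,r)\to Y$ with $f\le H|_S$ and $k\le\hT r(\frz,\frz)\le b(TH(\frz),y')$. For $\fra\in S$ and $z\in Z$ we get
\[
\psi(\fra,z)\le b_0(H\fra,Hz)\le b_0(f\fra,Hz)=b(Th(\fra),Hz).
\]
Hence $g\le H|_Z$, and $k\le b(Tg(\frz),y')$. Finally,
$v\le b(Tg(\frz),y')\otimes b_0(y',y)\le b(Tg(\frz),y)$.
\end{proof}

An \emph{idempotent binary operation} of $\mathbb{T}$ is an element of $T\{0,1\}$ whose image in $T1$ is $e(*)$. The \emph{trivial} ones are $e(0)$ and $e(1)$. The word monad, for instance, has no others.

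\begin{corollary}\label{cor:agree}
Injectivity and cocompleteness coincide in each of these cases.
\begin{enumerate}
\item $\hT$ is any lax extension of the ultrafilter monad, over any quantale.
\item $\hT=T_\xi$ for a topological theory where $T$ satisfies \textup{(BC)} and all idempotent binary operations are trivial.
\item $\hT=T_\xi$ for a topological theory where $T$ and $m$ satisfy \textup{(BC)} and $\xi\cdot T\xi=\xi\cdot m$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We show that $\hT$ is unmixed. As $T1=1$, it sends $v:1\relto1$ to some $\theta(v)\in\V$. By \eqref{eq:whisk} it sends each constant relation with value $v$ to the constant relation with value $\theta(v)$. The axioms give $v\le\theta(v)$, $\theta\theta(v)\le\theta(v)$ and $\theta(u)\otimes\theta(v)\le\theta(u\otimes v)$. Put $o=\theta(\bot)$. Then $o\otimes\top\le\theta(\bot\otimes\top)=o$, likewise $\top\otimes o\le o$, and (U0) holds by monotonicity. Since $TX=TX'\cup T(X\setminus X')$, condition (U2) is void, and (U1) follows from $\theta(o)\le o$ by restricting $r$ to $X\setminus X'$.

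(2) We show that $T_\xi$ is unmixed with $o=\bot$. If $r$ has value $\bot$ outside $X'\times Y$, then by naturality $\xi\cdot Tr$ has value $\bot$ outside $T(X'\times Y)$. This gives (U1). If $T_\xi r(\frx,ey)\ne\bot$, then $\frx$ has image $e(*)$ in $T1$. The characteristic map $X\to\{0,1\}$ of $X'$ therefore sends $\frx$ to $e(1)$ or to $e(0)$, and (BC) gives $\frx\in TX'$ or $\frx\in T(X\setminus X')$.

(3) We show that $\hT=T_\xi$ is semi-associative. As in (2), condition (U1) holds with $o=\bot$. With \eqref{eq:whisk} it gives $\hT(r\cdot\kappa^\circ)=\hT r\cdot(T\kappa)^\circ$ for each injection $\kappa$. Hence
\[
\hT(s\cdot\hT(\iota^\circ))=\hT(s\cdot\hT1\cdot(T\iota)^\circ)=\hT(s\cdot\hT1)\cdot(TT\iota)^\circ,
\]
and (S2) follows from (L2). For (S1), let $\frw\in T(X\times Y)$ have projections $\frx$ and $m\frY$. Since $m$ satisfies (BC), $\frw=m\frW$ for some $\frW$ with $TT\pi_2(\frW)=\frY$. Put $\frX=TT\pi_1(\frW)$, so that $m\frX=\frx$. As $\xi\cdot Tr\le\hT r\cdot\langle T\pi_1,T\pi_2\rangle$, we get
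\[
\xi\cdot Tr(\frw)=\xi\cdot T(\xi\cdot Tr)(\frW)\le\xi\cdot T(\hT r)\bigl(T\langle T\pi_1,T\pi_2\rangle(\frW)\bigr)\le\hT\hT r(\frX,\frY).
\]
Taking the supremum over $\frw$ gives $m^\circ\cdot\hT r\le\hT\hT r\cdot m^\circ$.
\end{proof}

\subsection{Example: an injective $\Tth$-category which is not cocomplete}\label{sec:counter}
The equation in Corollary~\ref{cor:agree}(3) cannot be omitted.

\begin{theorem}
There is a topological theory which has a separated injective $\Tth$-category that is not cocomplete, although $T$ and $m$ satisfy \textup{(BC)} and all inequalities \eqref{eq:theory} except the second are equalities.
\end{theorem}
\begin{proof}
\emph{The theory.} Let $TX$ be the set of triples $(x,F,x')$ with $F\subseteq X$ finite and $x,x'\in F$. We call the entries \emph{head}, \emph{support} and \emph{tail}. Put $ex=(x,\{x\},x)$. Let $m(\frx,\mathcal{F},\frx')$ consist of the head of $\frx$, the union of the supports of the members of $\mathcal{F}$, and the tail of $\frx'$. This is a monad, namely that of normal bands.

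If $(x,F,x')$ and $(y,G,y')$ have the same image in $TZ$, then $((x,y),F\times_ZG,(x',y'))$ projects to both. So $T$ satisfies (BC). Suppose that $m\frY=Tf(x,F,x')$, and let $\mathcal{F}$ be the set of all $\frx\in TF$ such that $Tf(\frx)$ is in the support of $\frY$. Then $\mathcal{F}$ maps onto the support of $\frY$, and the supports of its members cover $F$. It contains some $\frx$ with head $x$ over the head of $\frY$, and some $\frx'$ with tail $x'$ over the tail of $\frY$. The element $(\frx,\mathcal{F},\frx')$ shows that $m$ satisfies (BC).

Let $\V=\{0<u<1\}$ with $\otimes=\wedge$ and implication $\hom$. Put
\[
\xi(v,F,v')=v\wedge v'\quad\text{and}\quad\beta(v,F,v')=v\qquad\text{if }0\notin F,
\]
and let both maps have value $0$ if $0\in F$. Clearly $\xi$ satisfies the first, third and fourth condition of \eqref{eq:theory} with equality. For $\mathfrak{V}\in TT\V$, both $\xi\cdot T\xi(\mathfrak{V})$ and $\xi(m\mathfrak{V})$ vanish if $0$ is in the support of $m\mathfrak{V}$. Otherwise the former is a meet of four entries and the latter is the meet of two of them. So $\xi\cdot T\xi\le\xi\cdot m$. Monotonicity is clear. For naturality, choose in each nonempty fibre of $f$ a point where $\varphi$ is largest; both sides vanish at elements whose support is not contained in the image of $f$. Thus $\xi$ is a topological theory. Its extension is
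\[
T_\xi r\bigl((x,F,x'),(y,G,y')\bigr)=r(x,y)\wedge r(x',y')
\]
if the set of pairs in $F\times G$ where $r\ne0$ projects onto $F$ and onto $G$, and the value is $0$ otherwise.

\smallskip
\emph{The $\Tth$-category.} Let $Y=(\V,b)$ with $b(\fry,y)=\hom(\beta(\fry),y)$. Then $b_0=\hom$, so $b$ is reflexive and its order is antisymmetric. For transitivity it suffices to show $T_\xi b(\frY,\fry)\wedge\beta(m\frY)\le\beta(\fry)$. Suppose that the left hand side is not $0$. Then $\beta$ is nonzero on the support of $\frY$, and so $0$ is not in the support of $\fry$. If $\fry_1$ and $y_1$ are the heads of $\frY$ and $\fry$, the left hand side is at most $\hom(\beta(\fry_1),y_1)\wedge\beta(\fry_1)\le y_1=\beta(\fry)$.

\smallskip
\emph{$Y$ is injective.} A map $g:(B,c)\to Y$ amounts to a pair of subsets $M=\{g\ge u\}\supseteq N=\{g=1\}$. It is a $\Tth$-functor if and only if, for all $\frb\in TM$ and $z\in B$,
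\begin{itemize}
\item[(a)] $c(\frb,z)\ne0$ implies $z\in M$;
\item[(b)] if the head of $\frb$ is in $N$, then $c(\frb,z)=1$ implies $z\in N$.
\end{itemize}
Transitivity of $c$ contains the following substitution rule. If $\frb=(x,F,x')$, and $\sigma:F\to TB$ satisfies $c(\sigma w,w)\ne0$ for all $w\in F$, then
\begin{equation}\label{eq:subst}
c(\sigma x,x)\wedge c(\sigma x',x')\wedge c(\frb,z)\le c(m(T\sigma(\frb)),z).
\end{equation}
Since $Y$ is separated, it is enough to extend $\Tth$-functors defined on subsets $A\subseteq B$. Given such a $\Tth$-functor $(M,N)$, put
\begin{align*}
M'&=\{z\in B\mid c(\fra,z)\ne0\text{ for some }\fra\in TM\},\\
N'&=\{z\in B\mid c(\frb,z)=1\text{ for some }\frb\in TM'\text{ with head in }N\}.
\end{align*}
Then $M'\cap A=M$ and $N\subseteq N'$. Substituting witnesses for all points in \eqref{eq:subst} shows that $M'$ satisfies (a), and hence $N'\subseteq M'$. Substituting a witness for the head, and $ew$ for each other point $w$, shows that $(M',N')$ satisfies (b).

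It remains to see that $N'\cap A\subseteq N$. Let $z\in A$ and $c(\frb,z)=1$, where $\frb=(x,F,x')\in TM'$ and $x\in N$. Then $z\in M'\cap A=M$. We now insert $z$ into the expression which converges to it. For $\frB=(\frb,\{\frb,ez\},ez)$ we have $T_\xi c(\frB,ez)=1$, so
\[
c\bigl((x,F\cup\{z\},z),z\bigr)=1.
\]
Apply \eqref{eq:subst} with $\sigma x=ex$, $\sigma z=ez$, and a witness in $TM$ for each other point. This yields $\fra\in TM$ with head $x$ and $c(\fra,z)=1$. Hence $z\in N$.

\smallskip
\emph{$Y$ is not cocomplete.} Let $A=\{*\}$ and $Z=\{p,q\}$ be discrete, and note that $TA=\{e{*}\}$. Put $\psi(e{*},p)=1$ and $\psi(e{*},q)=u$. This is a $\Tth$-module, since the discrete structures are $e^\circ$ and $T_\xi\psi(ee{*},ez)=\psi(e{*},z)$. Let $h(*)=1\in Y$, so that $h_*(e{*},y)=y$. A colimit $g$ would satisfy $gp=1$ and $gq\ge u$, by (C1). For $\frz=(p,Z,q)$ we have $T_\xi\psi(ee{*},\frz)=u$, and so
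\[
(h_*\swarrow\psi)(\frz,u)=\hom(u,u)=1,\qquad\text{whereas}\qquad g_*(\frz,u)=\hom(1,u)=u.\qedhere
\]
\end{proof}

\begin{remark}
We do not know whether (BC) for $m$ can be dropped from Corollary~\ref{cor:agree}(3). By part (2) of that corollary, a counterexample would need a nontrivial idempotent binary operation.
\end{remark}

\subsection{Example: too few injective spaces}\label{sec:few}
Finally we show that $\yo_X$ need not be fully faithful. Let $\V=[0,1]$ with the nilpotent minimum: $u\otimes v=\min(u,v)$ if $u+v>1$, and $u\otimes v=0$ otherwise. Write $\hom(u,-)$ for the right adjoint of $u\otimes-$. For any completely distributive quantale, the formula
\[
\hT r(\frx,\fry)=\bigwedge_{A\in\frx,\,B\in\fry}\ \bigvee_{x\in A,\,y\in B}r(x,y)
\]
defines a lax extension of the ultrafilter monad, whose $\Tth$-categories are the $\V$-valued approach spaces of Lai and Tholen \cite[Section~3]{LT16}.

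\begin{proposition}
For this extension, every injective $(Y,b)$ satisfies $b_0(x,y)\ge\frac12$ for all $x,y\in Y$. Hence the discrete space with two points admits no fully faithful $\Tth$-functor into an injective space.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:agree}(1), $Y$ is cocomplete. Choose $u_n>\frac12$ converging to $\frac12$, and let $u_\frz$ be the limit of this sequence along $\frz\in T\mathbb{N}$. Define $\psi:T\mathbb{N}\relto\mathbb{N}$ by $\psi(en,n)=u_n$, with value $0$ elsewhere. Then $\hT\psi(\frX,\frz)$ equals $u_\frz$ if $\frX=Te(\frz)$, and $0$ otherwise. So $\psi$ is a $\Tth$-module on the discrete space $(\mathbb{N},e^\circ)$, and for each $h:\mathbb{N}\to Y$,
\[
\colim(\psi,h)_*(\frz,y)=\hom(u_\frz,h_*(\frz,y)).
\]
Let $h$ be constant with value $x$, and put $g=\colim(\psi,h)$ and $g'=\colim(\psi,g)$. Then
\[
g_*(\frz,y)=\hom(u_\frz,b_0(x,y))\qquad\text{and}\qquad g'_*(\frz,y)=\hom(u_\frz\otimes u_\frz,b_0(x,y)).
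\]
Since $u_n\otimes u_n=u_n$, these agree at principal ultrafilters. Hence $g\cong g'$, and $g_*=g'_*$ by Lemma~\ref{lem:mono}. At a nonprincipal ultrafilter this reads $\hom(\frac12,b_0(x,y))=\hom(0,b_0(x,y))=1$.
\end{proof}

\begin{remark}
For an associative lax extension, every object has a fully faithful morphism into a separated injective one \cite[Chapter~IV]{HST14}. Fully faithful morphisms are the initial ones, so they are preserved by isomorphisms over $\SET$. The category above is therefore not isomorphic over $\SET$ to the category of any associative lax extension. In particular, Theorem~\ref{thm:monadic} does not follow from the associative case by presenting $\Cat{\Tth}$ through another monad and quantale.
\end{remark}

\end{document}
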